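# Unordered K-theory of the Bost–Connes algebra determines the global field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kubota and Takeishi proved that a number field is determined by the ordered K-groups of all composition factors of its Bost–Connes algebra, together with the boundary maps. We show that the order is unnecessary and that the factors indexed by at most two primes suffice. We also show that unordered K-theory localized at any single rational prime determines the field, with a bound on the factors needed that is sharp in general. For global function fields, the factors indexed by at most one prime suffice. The method also solves a problem of Bruce and Takeishi on Morita equivalence of adelic crossed products.

## 1. Introduction

Let $K$ be a global field. Let $P_K$ be its set of finite primes (all places, if $K$ is a function field), and let $J_K$ be the free abelian group on $P_K$. Put
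$$X_K=\mathbb A_{K,f}\times_{\hat{\mathcal O}_K^*}G_K^{\rm ab},\qquad Y_K=\hat{\mathcal O}_K\times_{\hat{\mathcal O}_K^*}G_K^{\rm ab},$$
with the $J_K$-action on $X_K$ given by Artin reciprocity [KT, CLMS]. The Bost–Connes algebra is $A_K=1_{Y_K}(C_0(X_K)\rtimes J_K)1_{Y_K}$.

The *support* of a point is the set of primes at which its adelic coordinate is nonzero. For a finite set $F\subset P_K$, the points with support $F$ define a subquotient $B_K^F$ of $A_K$. Put
$$M_K^F=\mathrm K_0(B_K^F)\oplus \mathrm K_1(B_K^F).$$
For $\mathfrak p\notin F$, the points with support $F$ or $F\cup\{\mathfrak p\}$ define an extension, with boundary map $\partial^{F,\mathfrak p}:M_K^F\to M_K^{F\cup\{\mathfrak p\}}$.

### Previous results

Let $K,L$ be number fields. Suppose there are a bijection $\chi:P_K\to P_L$ and **ordered** isomorphisms $M_K^F\cong M_L^{\chi F}$, for **all** finite $F$, that commute with the boundary maps. Kubota and Takeishi [KT, Theorem 1.1] proved that the Bost–Connes semigroup actions are then conjugate. By work of Cornelissen, de Smit, Li, Marcolli and Smit [CLMS, CdSLMS], this gives $K\cong L$. With Smit's results [Sm] one can further deduce, under the same hypotheses, that $\chi$ comes from a field isomorphism.

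Bruce and Takeishi [BT] studied $\mathfrak A_K=C_0(\mathbb A_{K,f})\rtimes K^*$. They constructed an isomorphism of number fields from any $*$-isomorphism between full corners of $\mathfrak A_K$ and $\mathfrak A_L$. In [BT, §1.2] they left open whether a Morita equivalence, or an ordered KK-equivalence over the power set of primes, forces $K\cong L$.

I know of no corresponding C\*-algebraic theorem for function fields.

### New results

**Definition.** Let $R\subset\mathbb Q$ be a subring, let $d\ge1$, and let $\chi:P_K\to P_L$ be a bijection. An *$(R,d)$-equivalence over $\chi$* is a family of group isomorphisms
$$\varphi^F:M_K^F\otimes R\to M_L^{\chi F}\otimes R\qquad(|F|\le d)$$
commuting with the boundary maps. No order, unit or grading has to be preserved. We call $d$ the *depth*.

Write $g_\ell(K)$ for the number of primes of a number field $K$ above $\ell$.

**Theorem A.** *Let $K,L$ be global fields, and suppose there is an $(R,d)$-equivalence over $\chi$. In each of the following cases, $\chi$ is induced by a unique field isomorphism $K\to L$.*

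- (a) *$K$ is a number field, $R=\mathbb Z$ (or $\mathbb Z[1/m]$ for some $m$), and $d=2$.*
- (b) *$K$ is a number field, $R=\mathbb Z_{(\ell)}$ for a single prime $\ell$, and $d=g_\ell(K)$.*
- (c) *$K$ is a function field, $R=\mathbb Z$, and $d=1$.*

In particular, "ordered" can be deleted from conditions (5) and (6) of [KT, Theorem 1.1].

**Theorem B (sharpness).**

- (a) *Every bijection $P_K\to P_L$ underlies a $(\mathbb Q,d)$-equivalence for every $d$. The group $M_K^\emptyset$ depends only on whether $K$ is a number field or a function field.*
- (b) *Let $K$ be a real abelian number field, let $\ell$ be an odd prime, and let $1\le d<g_\ell(K)$. Then infinitely many permutations of $P_K$ underlie $(\mathbb Z_{(\ell)},d)$-equivalences. Hence the conclusion of Theorem A(b) fails at depth $d$.*
- (c) *The fields $\mathbb Q(\sqrt7)$ and $\mathbb Q(\sqrt{13})$, both with $g_3=2$, are $(\mathbb Z_{(3)},1)$-equivalent.*

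Thus the unordered invariant with coefficients in $R$, taken over all $F$, classifies number fields if and only if $R\ne\mathbb Q$.

**Corollary C.** *Let $K,L$ be global fields, and let $D$ be a simple separable nuclear C\*-algebra. Assume one of the following:*

- *$\mathrm K_*(D)\cong\mathbb Z$, as for $D=\mathbb C$ or $\mathcal O_\infty$;*
- *$K$ is a number field and $\mathrm K_*(D)\otimes\mathbb Z_{(\ell)}\cong\mathbb Z_{(\ell)}$ for some $\ell$, as for any UHF algebra other than the universal one.*

*Then every Morita equivalence between $A_K\otimes D$ and $A_L\otimes D$ induces a field isomorphism $K\to L$.*

The last result solves the problem of Bruce and Takeishi, again without the order.

**Theorem D.** *Let $K,L$ be number fields. If $\mathfrak A_K$ and $\mathfrak A_L$ are Morita equivalent, or KK-equivalent over $2^{P_K}\cong2^{P_L}$, then the associated bijection of primes is induced by a unique field isomorphism.*

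One case remains open here: whether a $(\mathbb Z,1)$-equivalence suffices for every number field. By Theorem A(b), it does whenever some rational prime has only one prime of $K$ above it. This includes all cyclic fields, all fields of prime degree, and all degree $n$ fields whose Galois closure has group $S_n$.

**Method.** In [KT] the order is used to pin down a basis of $M^\emptyset_K\otimes\mathbb Q$. Without it, an equivalence is only triangular in that basis, with unknown rational diagonal entries. We show that it still preserves the indices of $T$-unit groups in local unit groups (§2). For number fields, these indices determine the field once $\chi$ is known to preserve residue characteristics (§3). We recover residue characteristics from one auxiliary prime in case (a), and from $\ell$-adic transcendence in case (b).

## 2. From K-theory to class field theory

We use the following notation.

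- $\mathcal O_{\mathfrak p}$, $k_{\mathfrak p}$ and $v_{\mathfrak p}$ are the completed local ring, residue field and valuation, and $\mathcal O_F^*=\prod_{\mathfrak p\in F}\mathcal O_{\mathfrak p}^*$.
- $J_T$ and $J^F$ are the subgroups of $J_K$ generated by $T$ and by $P_K\setminus F$.
- $G^F$ is the Galois group of the maximal abelian extension unramified at the primes of $P_K\setminus F$.
- $H(\ell)$ is the pro-$\ell$ part of a profinite abelian group $H$.
- $\mathbb Q\Gamma$, $\mathbb Z_\ell\Gamma$ and $\mathbb Q_\ell\Gamma$ are tensor products, and $\bigwedge$ is the full exterior algebra.

The letters $F,S,T$ always denote finite sets of primes.

### 2.1. The groups and the boundary maps

Let $\Gamma$ be a countable free abelian group, so that $\mathrm K_*(C^*\Gamma)=\bigwedge\Gamma$. We use two computations from [KT, §3.1 and Lemma 4.1].

**(K1)** Let $\Gamma\to H$ be a homomorphism with dense image in a metrizable profinite group. Then the map $\mathrm K_*(C^*\Gamma)\to \mathrm K_*(C(H)\rtimes\Gamma)$ is the inclusion of $\bigwedge\Gamma$ in the directed union
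$$\mathcal M(\Gamma,H)=\bigcup_\Pi\,[\Gamma:\Pi]^{-1}\textstyle\bigwedge\Pi\ \subset\ \bigwedge\mathbb Q\Gamma .$$
Here $\Pi$ runs over the preimages of open subgroups of $H$. In particular, $\mathcal M(\Gamma,H)$ is the direct sum of its homogeneous parts.

**(K2)** Let $v:\Gamma\to\mathbb Z$ be surjective with kernel $\Gamma'$, and let $v(\gamma)=1$. The Toeplitz-type extension
$$0\to c_0(\mathbb Z)\rtimes\Gamma\to C_0(\mathbb Z\cup\{+\infty\})\rtimes\Gamma\to C^*\Gamma\to0$$
has as boundary map the contraction $\iota_v(y+y'\wedge\gamma)=-y'$, for $y,y'\in\bigwedge\Gamma'$.

The set of points of $X_K$ with support $F$ is $J_F\times G^F$. The group $J_F$ translates the first factor, and $J^F$ translates the second through the inverse of the Artin map, which has dense image [KT, §2.2]. Hence
$$M_K^F=\mathcal M(J^F,G^F).$$

The valuations map the set of points with support $F$ or $F\cup\{\mathfrak p\}$ properly and equivariantly onto $J_F\times(\mathbb Z\cup\{+\infty\})$. By naturality, $\partial^{F,\mathfrak p}$ equals $\iota_{v_{\mathfrak p}}$ on $\bigwedge J^F$. Since the groups are torsion-free, this determines $\partial^{F,\mathfrak p}$. None of this requires $K$ to be a number field.

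Order $P_K$, and let $e_T$ be the ordered wedge product of the elements of $T$. Then
$$\partial^{F,\mathfrak p}e_T=\pm e_{T\setminus\{\mathfrak p\}}\quad(\mathfrak p\in T),\qquad \partial^{F,\mathfrak p}e_T=0\quad(\mathfrak p\notin T),\tag{1}$$
with signs depending only on the ordering.

Fix a prime $\ell$. For $T\cap F=\emptyset$, consider the Artin map $\mathbb Z_\ell J_T\to G^F(\ell)$. Let $Z(F,T)$ be its kernel, and let $h(F,T)\in\{1,\ell,\ell^2,\dots,\ell^\infty\}$ be the order of its cokernel. We set $\ell^{-\infty}\mathbb Z_\ell=\mathbb Q_\ell$.

Part (i) of the next lemma is essentially in [KT, §3.2]. Part (ii) is a variant of Li's appendix to [KT].

**Lemma 2.1.** *Let $\hat M=M^F_K\otimes\mathbb Z_\ell$ and $n=|T|$.*

- (i) *$\hat M\cap\mathbb Q_\ell e_T=h(F,T)^{-1}\mathbb Z_\ell e_T$.*
- (ii) *If $h(F,T)=1$, then*
$$Z(F,T)=\{x\in\mathbb Q_\ell J_T:\ x\wedge y\in\mathbb Z_\ell e_T\text{ for all }y\in\hat M\cap\textstyle\bigwedge^{n-1}\mathbb Q_\ell J_T\}.$$

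*Proof.* For $\Pi$ as in (K1), put $\Pi_T=\Pi\cap J_T$. The quotient $\Pi/\Pi_T$ embeds in the free abelian group $J^F/J_T$, so $\Pi_T$ is a direct summand of $\Pi$. Therefore
$$\hat M\cap\textstyle\bigwedge\mathbb Q_\ell J_T=\bigcup_\Pi[J^F:\Pi]^{-1}\bigwedge\mathbb Z_\ell\Pi_T .$$
We also have
$$\textstyle\bigwedge^n\Pi_T=[J_T:\Pi_T]\,\mathbb Ze_T,\qquad [J^F:\Pi]=[J^F:\Pi+J_T]\,[J_T:\Pi_T].$$
Since $h(F,T)$ is the supremum of the $\ell$-parts of $[J^F:\Pi+J_T]$, part (i) follows.

If $h(F,T)=1$, then $[J^F:\Pi]\mathbb Z_\ell e_T=\bigwedge^n\mathbb Z_\ell\Pi_T$. The condition in (ii) then says that $x\wedge\bigwedge^{n-1}\mathbb Z_\ell\Pi_T\subset\bigwedge^n\mathbb Z_\ell\Pi_T$ for every $\Pi$. This means $x\in\bigcap_\Pi\mathbb Z_\ell\Pi_T=Z(F,T)$. ∎

### 2.2. What an unordered equivalence preserves

Given $\chi$, we identify $P_L$ with $P_K$ as ordered sets. We write $\chi\mathfrak p$ when we want to stress that $\mathfrak p$ is regarded as a prime of $L$.

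**Proposition 2.2.** *An $(R,d)$-equivalence determines numbers $c_S\in\mathbb Q^*$, one for each finite set $S$, with the following properties. Let $\ell$ be a prime not invertible in $R$, let $|F|\le d$, and let $T\cap F=\emptyset$.*

- (i) *$c_{F\cup T}\,h_K(F,T)^{-1}\mathbb Z_\ell=h_L(F,T)^{-1}\mathbb Z_\ell$.*
- (ii) *If $h_K(F,T)=h_L(F,T)=1$, then $Z_K(F,T)=C\,Z_L(F,T)$, where $C$ is the diagonal map $t\mapsto c_{(F\cup T)\setminus\{t\}}\,t$ of $\mathbb Q_\ell J_T$.*

*Proof.* Each $\varphi^F$ extends to an automorphism of $\bigwedge\mathbb QJ^F$, and these automorphisms commute with the maps (1). We have
$$\bigcap_{\mathfrak p\notin S}\ker\partial^{\emptyset,\mathfrak p}=\textstyle\bigwedge\mathbb QJ_S .$$
So $\varphi^\emptyset$ restricts to an automorphism of each $\bigwedge\mathbb QJ_S$. Hence
$$\varphi^\emptyset e_S\in c_Se_S+\sum_{S'\subsetneq S}\mathbb Qe_{S'}\quad\text{with }c_S\ne0 .$$
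Applying the boundary maps for the primes of $F$ in succession gives
$$\varphi^Fe_T\in c_{F\cup T}e_T+\sum_{T'\subsetneq T}\mathbb Qe_{T'} .$$

Define $\delta e_T=c_{F\cup T}e_T$. If $x\in M_K^F\otimes R$ is homogeneous of degree $n$, then $\delta x$ is the degree $n$ component of $\varphi^Fx$. By (K1), it lies in $M_L^F\otimes R$. The same argument applies to the inverse equivalence, so
$$\delta(M_K^F\otimes R)=M_L^F\otimes R .$$

Part (i) now follows from Lemma 2.1(i). For $x\in\mathbb Q_\ell J_T$ and $y\in\bigwedge^{|T|-1}\mathbb Q_\ell J_T$, we have $x\wedge\delta y=Cx\wedge y$. By Lemma 2.1(ii), $x\in Z_L(F,T)$ if and only if $Cx\in Z_K(F,T)$. ∎

For a number field, $G^\emptyset$ is the narrow class group. For a function field, it is the profinite completion of the divisor class group, which is finitely generated of rank one. So if $R\neq\mathbb Q$, part (i) with $F=T=\emptyset$ shows that $K$ and $L$ are both number fields or both function fields.

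Call a nonempty finite set $T$ *ample* if $J_T$ has dense image in both $G_K^\emptyset$ and $G_L^\emptyset$. Finite supersets of ample sets are ample. By weak approximation, ample sets can be chosen to avoid any given finite set.

Part (i) with $F=\emptyset$ gives $c_S\in R^*$ for every ample $S$. Applying (i) again gives
$$h_K(F,T)=h_L(F,T)\qquad(T\text{ ample},\ T\cap F=\emptyset,\ |F|\le d,\ \ell\notin R^*).\tag{2}$$

Let $E_T$ be the group of totally positive $T$-units; positivity is vacuous for function fields. For ample $T$ disjoint from $F$, class field theory identifies the quotient of $G^F$ by the closure of the image of $J_T$ with $\mathcal O_F^*/\overline{E_T}$. Thus
$$h(F,T)=\big|(\mathcal O_F^*/\overline{E_T})(\ell)\big|.\tag{3}$$

## 3. An arithmetic rigidity theorem

We use the following standard fact [Ch; NSW, §9.1]. Let $N$ be a number field and $n$ a power of a prime $\ell$. If $\ell$ is odd or $\sqrt{-1}\in N$, then $H^1(N(\mu_n)/N,\mu_n)=0$, and hence
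$$N^*\cap N(\mu_n)^{*n}=N^{*n}.\tag{4}$$
The next lemma is an application of Chevalley's method.

**Lemma 3.1.** *Let $K\subset N$ be number fields, let $E\subset K^*$ be a finitely generated subgroup, and let $\lambda:E\to\mathbb Q_\ell/\mathbb Z_\ell$ be a homomorphism. There are infinitely many primes $\mathfrak q$ of $K$, with residue characteristic split completely in $N$, such that $\lambda$ is the composite of the reduction $E\to k_{\mathfrak q}^*$ with a homomorphism $k_{\mathfrak q}^*\to\mathbb Q_\ell/\mathbb Z_\ell$.*

*Proof.* Enlarge $N$ so that it is Galois over $\mathbb Q$ and contains $\sqrt{-1}$. The group $N^*$ is the product of a finite group and a free abelian group, so $E$ lies in a finitely generated direct factor. Hence $\lambda$ extends to a homomorphism $N^*\to\frac1n\mathbb Z/\mathbb Z\cong\mu_n$ for some power $n$ of $\ell$.

Put $N_1=N(\mu_n)$. By (4), $\lambda$ is trivial on $E\cap N_1^{*n}$. Kummer theory gives $g\in\mathrm{Gal}(N_1(E^{1/n})/N_1)$ with $g(x^{1/n})/x^{1/n}=\lambda(x)$ for all $x\in E$.

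By Chebotarev's theorem, infinitely many primes $\mathfrak Q$ of $N_1$, unramified and of degree one over $\mathbb Q$, have Frobenius $g$. Their residue characteristics $q$ split completely in $N_1$. For all but finitely many of them, $x^{(q-1)/n}\equiv\lambda(x)\pmod{\mathfrak Q}$ for all $x\in E$. Take $\mathfrak q=\mathfrak Q\cap K$. ∎

In the next proposition, $E_T$ may denote either the totally positive $T$-units or all $T$-units, with the same choice for both fields. For $\mathfrak q\notin T$, let $i(\mathfrak q,T)$ be the $\ell$-part of the index of the image of $E_T$ in $k_{\mathfrak q}^*$.

The proof compares conjugates of a character over a Galois closure, in the spirit of [CdSLMS, Sm]. Unlike those papers, we are given neither character values nor an isomorphism of character groups.

**Proposition 3.2.** *Let $K,L$ be number fields, $\chi:P_K\to P_L$ a bijection, and $\ell$ a prime. Suppose that all but finitely many $\mathfrak q\in P_K$ satisfy:*

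- (α) *$\mathfrak q$ and $\chi\mathfrak q$ have the same residue characteristic;*
- (β) *$i_K(\mathfrak q,T)=i_L(\chi\mathfrak q,\chi T)$ for every ample $T\not\ni\mathfrak q$.*

*Then $\chi$ is induced by a unique isomorphism $K\to L$.*

*Proof.* Fix an ample set $T_0$. Let $N/\mathbb Q$ be a finite Galois extension containing $K$, $L$, $\mu_\ell$ and the $\ell$-th roots of the $T_0$-units of $K$.

Call a rational prime $p$ *good* if it satisfies the following conditions:

- $p\ne\ell$, and $p$ splits completely in $N$;
- the primes of $K$ above $p$ lie outside $T_0$ and satisfy (β);
- $\chi$ maps the primes of $K$ above $p$ onto the primes of $L$ above $p$.

All but finitely many primes that split completely in $N$ are good. We also call a prime of $K$ or $N$ good if it lies above a good rational prime. The good primes of $N$ have density one.

*Step 1: characters.* Let $\mathfrak q\in P_K$ be good. The group $\mathcal O_{\mathfrak q}^*/\overline{E_{T_0}}$ is the Galois group of the maximal abelian extension of $K$ that is unramified at the finite primes other than $\mathfrak q$ and split at $T_0$. (If $E_T$ denotes all $T$-units, the infinite places must split as well.)

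The $\ell$-part of this group is cyclic of order $i_K(\mathfrak q,T_0)$, which exceeds $1$ by the choice of $N$. Choose a surjection $\omega_{\mathfrak q}$ from the group onto $\mathbb F_\ell$. It is ramified at $\mathfrak q$ and at no other finite prime. By cyclicity, for $\mathfrak p\ne\mathfrak q$,
$$\omega_{\mathfrak q}(\mathrm{Frob}_{\mathfrak p})=0\iff i_K(\mathfrak q,T_0\cup\{\mathfrak p\})>1 .$$
By (β), the same construction for $L$ gives a character $\omega'_{\mathfrak q}$ whose only ramified finite prime is $\chi\mathfrak q$, and
$$\omega_{\mathfrak q}(\mathrm{Frob}_{\mathfrak p})=0\iff\omega'_{\mathfrak q}(\mathrm{Frob}_{\chi\mathfrak p})=0\qquad(\mathfrak p\ne\mathfrak q).\tag{5}$$

*Step 2: conjugates.* Let $\Sigma_K$ and $\Sigma_L$ be the sets of embeddings of $K$ and $L$ into $N$. For a good prime $\mathfrak P$ of $N$ above $p$, the map $\tau\mapsto\tau^{-1}\mathfrak P$ is a bijection from $\Sigma_K$ to the primes of $K$ above $p$. The same holds for $L$. So there is a bijection $\pi_{\mathfrak P}:\Sigma_K\to\Sigma_L$ with
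$$\chi(\tau^{-1}\mathfrak P)=\pi_{\mathfrak P}(\tau)^{-1}\mathfrak P .$$

Let $\omega_{\mathfrak q}^\tau$ be the pull-back of $\omega_{\mathfrak q}$ to $G_N^{\rm ab}$ along $\tau\in\Sigma_K$. Its ramified finite primes are exactly the $\mathfrak Q$ with $\tau^{-1}\mathfrak Q=\mathfrak q$. As $\tau$ varies, these sets are nonempty and pairwise disjoint. The characters $\omega_{\mathfrak q}^\tau$ are therefore linearly independent, and
$$\Omega_{\mathfrak q}=(\omega_{\mathfrak q}^\tau)_\tau:G_N^{\rm ab}\to\mathbb F_\ell^{\Sigma_K}$$
is surjective. So is the analogous map $\Omega'_{\mathfrak q}$ to $\mathbb F_\ell^{\Sigma_L}$.

By (5), for all but finitely many good $\mathfrak P$,
$$\operatorname{supp}\Omega'_{\mathfrak q}(\mathrm{Frob}_{\mathfrak P})=\pi_{\mathfrak P}\big(\operatorname{supp}\Omega_{\mathfrak q}(\mathrm{Frob}_{\mathfrak P})\big),\tag{6}$$
where $\operatorname{supp}$ is the set of nonzero coordinates. By Chebotarev's theorem, $\Omega_{\mathfrak q}(g)$ and $\Omega'_{\mathfrak q}(g)$ have equally many nonzero coordinates for every $g$.

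In particular, the two surjections have the same kernel. They therefore differ by a linear isomorphism, and this isomorphism sends coordinate axes to coordinate axes. Let $\tau_0$ be the inclusion $K\subset N$. We obtain an embedding $\rho_{\mathfrak q}\in\Sigma_L$ such that
$$(\omega'_{\mathfrak q})^{\rho_{\mathfrak q}}\in\mathbb F_\ell^*\,\omega_{\mathfrak q}^{\tau_0}.\tag{7}$$

*Step 3: the isomorphism.* Let $\mathfrak q_1,\mathfrak q_2$ be good primes with different residue characteristics. The ramification argument of Step 2 shows that $(\Omega_{\mathfrak q_1},\Omega_{\mathfrak q_2})$ is surjective. Choose $\mathfrak P$ for which (6) holds for both primes and both vectors $\Omega_{\mathfrak q_j}(\mathrm{Frob}_{\mathfrak P})$ have support $\{\tau_0\}$. Then (6) and (7) give
$$\rho_{\mathfrak q_1}=\pi_{\mathfrak P}(\tau_0)=\rho_{\mathfrak q_2}.$$
Comparing with a third prime when the residue characteristics agree, we see that $\rho=\rho_{\mathfrak q}$ is independent of $\mathfrak q$.

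Comparing ramification in (7) gives
$$\{\mathfrak Q:\mathfrak Q\cap K=\mathfrak q\}=\{\mathfrak Q:\rho^{-1}\mathfrak Q=\chi\mathfrak q\}.$$
The left side is an orbit of $\mathrm{Gal}(N/K)$, and the right side is an orbit of $\mathrm{Gal}(N/\rho L)$. Since $\mathrm{Gal}(N/\mathbb Q)$ acts freely on good primes, these two subgroups coincide. Hence $\rho L=K$. The isomorphism $\sigma=\rho^{-1}:K\to L$ satisfies $\sigma\mathfrak q=\chi\mathfrak q$ for every good $\mathfrak q$.

*Step 4: the remaining primes.* The permutation $\theta=\sigma^{-1}\chi$ of $P_K$ fixes all good primes. Let $T$ be ample, and let $\mathfrak q\notin T$ be good. By (β), $i_K(\mathfrak q,T)=i_K(\mathfrak q,\theta T)$. So $E_T$ and $E_{\theta T}$ have the same image in the cyclic group $k_{\mathfrak q}^*(\ell)$.

Suppose $\mathfrak p\in\theta T\setminus T$. For large $j$, the homomorphism $\ell^{-j}v_{\mathfrak p}:E_TE_{\theta T}\to\mathbb Q_\ell/\mathbb Z_\ell$ vanishes on $E_T$ but not on $E_{\theta T}$. By Lemma 3.1, it factors through $k_{\mathfrak q}^*(\ell)$ for some good $\mathfrak q\notin T$. This is a contradiction.

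Thus $\theta T=T$ for every ample $T$. Given any $\mathfrak p$, apply this to an ample $T\not\ni\mathfrak p$ and to $T\cup\{\mathfrak p\}$. It follows that $\theta\mathfrak p=\mathfrak p$.

Uniqueness holds because $\mathrm{Aut}(K)$ acts freely on the primes above a completely split rational prime. ∎

## 4. Proof of Theorem A for number fields

Choose a prime $\ell\notin R^*$. By (3), $h(\{\mathfrak q\},T)=i(\mathfrak q,T)$ for $\mathfrak q\nmid\ell$ and ample $T\not\ni\mathfrak q$. So (2) gives condition (β) of Proposition 3.2, for totally positive units. It remains to prove (α).

### Case (a)

Fix $\mathfrak p$, an ample set $T\not\ni\mathfrak p$, and a prime $\ell\notin R^*$. We claim that $\mathfrak p\nmid\ell$ if and only if there is a finite $b$ such that
$$h(\{\mathfrak p,\mathfrak q\},T)\le b\,h(\{\mathfrak q\},T)\quad\text{for all }\mathfrak q\notin T\cup\{\mathfrak p\}.\tag{8}$$

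The kernel $I$ of the surjection
$$(\mathcal O_{\mathfrak p}^*\times\mathcal O_{\mathfrak q}^*)/\overline{E_T}\to\mathcal O_{\mathfrak q}^*/\overline{E_T}$$
is the image of $\mathcal O_{\mathfrak p}^*$. By (3),
$$h(\{\mathfrak p,\mathfrak q\},T)=|I(\ell)|\,h(\{\mathfrak q\},T).$$
If $\mathfrak p\nmid\ell$, then (8) holds with $b=|\mathcal O_{\mathfrak p}^*(\ell)|$.

Suppose $\mathfrak p\mid\ell$. For any $j$, there is a continuous character $\omega:\mathcal O_{\mathfrak p}^*\to\mathbb Q_\ell/\mathbb Z_\ell$ of order $\ell^j$. Lemma 3.1 gives a prime $\mathfrak q\nmid\ell$ outside $T\cup\{\mathfrak p\}$, and a character $\psi$ of $k_{\mathfrak q}^*$, such that $\omega+\psi$ vanishes on $E_T$. Then $\omega$ factors through $I$, so $|I(\ell)|\ge\ell^j$. Since $h(\{\mathfrak q\},T)$ is finite and $j$ is arbitrary, (8) fails. This proves the claim.

By (2), condition (8) holds for $K$ if and only if it holds for $L$. Hence $\mathfrak p\mid\ell\iff\chi\mathfrak p\mid\ell$ for every $\ell\notin R^*$. Only finitely many primes are invertible in $R$, so (α) holds. ∎

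### Case (b)

We use the following transcendence theorem [Wa, He], in the form stated in [BH, §2.4].

**Theorem (Waldschmidt).** *Let $\tau:G_L^{\rm ab}\to\overline{\mathbb Q}_\ell^{\,*}$ be a continuous character. Suppose that, outside a finite set of primes, $\tau$ is unramified and has algebraic Frobenius values. Then some power $\tau^m$, $m\ge1$, is locally algebraic. That is, there are integers $n_\iota$ such that*
$$\tau^m(\mathrm{rec}(x))=\prod_{\iota:L\to\overline{\mathbb Q}_\ell}\iota(x)^{-n_\iota}$$
*for all $x\in(L\otimes\mathbb Q_\ell)^*$ close to $1$.*

Let $F$ be the set of primes of $K$ above $\ell$, so $|F|=d$. Let $\kappa$ be the $\ell$-adic cyclotomic character and $\log$ the $\ell$-adic logarithm. The homomorphism $\log\kappa:G_K^F(\ell)\to\mathbb Q_\ell$ takes the value $\log\mathbf N\mathfrak p\ne0$ at $\mathrm{Frob}_{\mathfrak p}$. Here $\mathbf N$ always denotes the absolute norm in $K$.

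The groups $G_K^F(\ell)$ and $G_L^{\chi F}(\ell)$ are topologically finitely generated. So $h_K(F,T)=h_L(F,T)=1$ for all sufficiently large $T$ disjoint from $F$. We consider only such $T$. Put
$$W_T=\{w\in\mathrm{Hom}_{\rm cts}(G_L^{\chi F}(\ell),\mathbb Q_\ell):\ w(\mathrm{Frob}_{\chi t})\in\mathbb Q\log\mathbf Nt\ \text{ for all }t\in T\}.$$

By Proposition 2.2(ii), the linear form $t\mapsto c_{(F\cup T)\setminus\{t\}}\log\mathbf Nt$ on $\mathbb Z_\ell J_T$ vanishes on $Z_L(F,T)$. It therefore defines an element $w_T\in W_T$ that is nonzero at $\mathrm{Frob}_{\chi t}$ for every $t\in T$.

Each $W_T$ is a $\mathbb Q$-vector space that embeds in $\mathbb Q^T$, and $W_T$ decreases as $T$ grows. Choose $T_1$ with $\dim_{\mathbb Q}W_{T_1}$ minimal. Then $W_T=W_{T_1}$ for all $T\supset T_1$. So every $w\in W_{T_1}$ satisfies
$$w(\mathrm{Frob}_{\chi\mathfrak p})=r_{\mathfrak p}\log\mathbf N\mathfrak p,\quad r_{\mathfrak p}\in\mathbb Q,\qquad\text{for all }\mathfrak p\notin F .$$

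Now fix $\mathfrak p_0\notin F$ with $\chi\mathfrak p_0\nmid\ell$. Let $w$ be a nonzero integer multiple of $w_{T_1\cup\{\mathfrak p_0\}}$ with values in $\ell^2\mathbb Z_\ell$. Then $w\in W_{T_1}$ and $r_{\mathfrak p_0}\ne0$.

Put $\tau=\exp\circ\, w$. If $r_{\mathfrak p}=a/b$ with $a,b\in\mathbb Z$, then
$$\tau(\mathrm{Frob}_{\chi\mathfrak p})^b=\zeta\,(\mathbf N\mathfrak p)^a\tag{9}$$
for a root of unity $\zeta$, because the kernel of $\log$ on $\mathbb Z_\ell^*$ is finite. So the Frobenius values of $\tau$ are algebraic, and Waldschmidt's theorem applies.

Some power $(\chi\mathfrak p_0)^j$, $j\geq1$, has a totally positive generator $x$ that is as close to $1$ as we wish at the primes in $\chi F$ and the primes above $\ell$. The reciprocity law gives
$$\tau(\mathrm{Frob}_{\chi\mathfrak p_0})^{mj}=\prod_\iota\iota(x)^{n_\iota}.$$
The right side is a unit away from the residue characteristic $p'$ of $\chi\mathfrak p_0$. By (9), where now $a\ne0$, the integer $\mathbf N\mathfrak p_0$ is a power of $p'$. This proves (α). ∎

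## 5. Proof of Theorem A for function fields

By §2, $L$ is also a function field. Let $k$ and $k'$ be the constant fields of $K$ and $L$.

Let $T$ be ample and $\mathfrak p\notin T$. The group $E_T$ is finitely generated, whereas the group of principal units at $\mathfrak p$ is not topologically finitely generated. By (3), $h(\{\mathfrak p\},T)$ is therefore infinite exactly when $\ell$ is the characteristic. By (2), $K$ and $L$ have the same characteristic $p$.

*Step 1: the diagonal entries agree.* Let $S$ contain two disjoint ample sets. Then $S\setminus\{t\}$ is ample for every $t\in S$, so $c_{S\setminus\{t\}}=\pm1$.

Apply Proposition 2.2(ii) with $F=\emptyset$, $T=S$ and any $\ell$. The form $\deg_K\circ\, C$ descends to a continuous homomorphism $G_L^\emptyset(\ell)\to\mathbb Q_\ell$. This must equal $\lambda\deg_L$ for some $\lambda$. Thus
$$c_{S\setminus\{t\}}\deg_Kt=\lambda\deg_Lt\qquad(t\in S).$$
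Hence $\lambda$ is rational, and each $c_{S\setminus\{t\}}$ equals its sign.

So the map $C$ in Proposition 2.2(ii) is $\pm1$ for all large $T$. Consequently $Z_K(F,T)=Z_L(F,T)$ for all large $T$, whenever $|F|\le1$ and both groups $G^F(\ell)$ are topologically finitely generated. This covers $F=\emptyset$ with any $\ell$, and $F=\{\mathfrak p\}$ with $\ell\ne p$.

*Step 2: multiplicative groups.* A divisor is principal if and only if it is trivial in every $G^\emptyset(\ell)$. So $\chi$ matches the principal divisors of $K$ and $L$, and induces a divisor-preserving isomorphism
$$\psi:K^*/k^*\to L^*/k'^*.$$
Write $x'$ for any representative of $\psi(x)$.

If $x$ is a unit at $\mathfrak p$, the Artin image of its divisor is the class of $x^{-1}$ in the subgroup $\mathcal O_{\mathfrak p}^*/k^*$ of $G^{\{\mathfrak p\}}$. The prime-to-$p$ part of this subgroup is $k_{\mathfrak p}^*/k^*$. Step 1 therefore gives
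$$x(\mathfrak p)\in k^*\iff x'(\chi\mathfrak p)\in k'^*.\tag{10}$$

*Step 3: lines through prime divisors.* Following the approach of Bogomolov and Tschinkel [BoT], we regard $K^*/k^*$ as the projective space of the $k$-vector space $K$. For a divisor $D$, let $\mathcal L(D)\subset K$ and $\mathcal L'(D)\subset L$ be the Riemann–Roch spaces. Then $x\in\mathcal L(D)$ if and only if $x'\in\mathcal L'(D)$.

Call a nonzero $\pi\in\mathcal L(D)$ *prime* if $(\pi)+D$ is a single place $\mathfrak p$, with multiplicity one. We claim that for such $\pi$,
$$x\in\mathcal L(D)\setminus k\pi,\quad y\in x+k\pi\quad\Longrightarrow\quad y'\in k'x'+k'\pi'.\tag{11}$$
Indeed, $\mathcal L(D-\mathfrak p)=k\pi$, so $\pi/x$ vanishes at $\mathfrak p$ and $(y/x)(\mathfrak p)=1$. By (10), $y'/x'$ has a value $b\in k'^*$ at $\chi\mathfrak p$. Hence $y'-bx'\in\mathcal L'(D-\mathfrak p)=k'\pi'$.

*Step 4: all lines.* Let $f,g\in K$ be linearly independent over $k$. Choose an effective divisor $D_0\neq0$ with $f,g\in\mathcal L(D_0)$.

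The number of places of degree $n$ tends to infinity with $n$, while the number of divisor classes of degree $n$ is constant. So there is a divisor $D$, with $\deg D>\deg D_0$, that is linearly equivalent to more than $|k|^{\deg D_0}$ places.

The subspace $f\mathcal L(D-D_0)$ has codimension at most $\deg D_0$ in $\mathcal L(D)$. By the pigeonhole principle, there are primes $\pi_1,\pi_2\in\mathcal L(D)$ with
$$\pi_2-\pi_1=uf,\qquad 0\ne u\in\mathcal L(D-D_0).$$

Put $U=u\mathcal L(D_0)=\mathcal L(D_0-(u))\subset\mathcal L(D)$. For $0\ne x\in\mathcal L(D_0)$, the divisor
$$(ux)+D=\big((u)+D-D_0\big)+\big((x)+D_0\big)$$
is a sum of two effective divisors of positive degree. So $U$ contains no prime of $\mathcal L(D)$.

Let $z=\pi_1-ug=\pi_2-u(f+g)$, and let $V$ be the $k'$-span of $\pi_1'$, $(uf)'$ and $(ug)'$. Applying (11) with $\pi_1$ gives $\pi_2',z'\in V$. Applying it with $\pi_2$ and $x=z$ then gives $(u(f+g))'\in V$.

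The space $U'=\mathcal L'(D_0-(u))$ does not contain $\pi_1'$, so $\dim(V\cap U')\le2$. But $V\cap U'$ contains $(uf)'$, $(ug)'$ and $(u(f+g))'$. Dividing by $u'$, we find that $f'$, $g'$ and $(f+g)'$ are linearly dependent.

Any three distinct collinear points can be represented as $f,g,f+g$. So $\psi$ preserves collinearity, and by symmetry so does $\psi^{-1}$.

*Step 5: the isomorphism.* By the fundamental theorem of projective geometry [Fa], $\psi$ is induced by a semilinear bijection $\sigma:K\to L$, unique up to a scalar. Normalize it by $\sigma(1)=1$.

For $y\ne0$, the semilinear bijections $x\mapsto\sigma(xy)$ and $x\mapsto\sigma(x)\sigma(y)$ induce the same projective map and agree at $1$. They are therefore equal. So $\sigma$ is a field isomorphism. It preserves divisors, and hence induces $\chi$. Any field isomorphism inducing $\chi$ induces $\psi$, which gives uniqueness. ∎

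## 6. Proof of Theorem B

**Part (a).** By (1), the identity maps of the spaces $\bigwedge\mathbb QJ^F$ form a $(\mathbb Q,d)$-equivalence.

For a number field, (K1) shows that $M_K^\emptyset$ is free abelian of countably infinite rank. For a function field, let $\Pi_0$ be the group of principal divisors, $D_1$ a divisor of degree one, and $h_0$ the class number. The subgroups $\Pi_0\oplus n\mathbb ZD_1$ are cofinal in (K1), so
$$M_K^\emptyset=\textstyle\bigwedge\mathbb Q\Pi_0\ \oplus\ h_0^{-1}D_1\wedge\bigwedge\Pi_0\cong\mathbb Q^{(\mathbb N)}\oplus\mathbb Z^{(\mathbb N)} .$$

**Parts (b) and (c).** We use a back-and-forth construction modelled on the "small equivalences" of [PSCL].

Let $\ell$ be odd. Let $K,L$ be real abelian fields on whose absolute Galois groups the cyclotomic character $\kappa$ has the same image. By Brumer's theorem [Br], Leopoldt's conjecture holds for both fields. So each has only the cyclotomic $\mathbb Z_\ell$-extension.

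Let $\hat K_{\mathfrak p}$ be the pro-$\ell$ completion of $K_{\mathfrak p}^*$, written additively, and let $I_{\mathfrak p}=\mathcal O_{\mathfrak p}^*(\ell)$. Thus $\hat K_{\mathfrak p}/I_{\mathfrak p}=\mathbb Z_\ell$.

Call $S$ *admissible* if it contains the primes above $\ell$ and generates the class group. Put $U_S=E_S\otimes\mathbb Z_\ell$. Class field theory gives an exact sequence
$$0\to U_S\to\prod_{s\in S}\hat K_s\to G_K^S(\ell)\to0 .$$
The first map is injective because $U_S$ is torsion-free and the three $\mathbb Z_\ell$-ranks are $[K:\mathbb Q]+|S|-1$, $[K:\mathbb Q]+|S|$ and $1$.

A *matching* consists of a bijection $\chi:S\to S'$ between admissible sets for $K$ and $L$, together with isomorphisms $\theta_s:\hat K_s\to\hat L_{\chi s}$. We require that $\theta_sI_s=I_{\chi s}$, and that $\theta=\prod_s\theta_s$ maps $U_S$ onto $U_{S'}$. A matching induces an isomorphism $\Phi:G_K^S(\ell)\to G_L^{S'}(\ell)$.

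**Lemma 6.1.** *Given a matching and a prime $\mathfrak q\notin S$, there are infinitely many primes $\mathfrak q'\notin S'$ such that the matching extends to $S\cup\{\mathfrak q\}$ with $\chi\mathfrak q=\mathfrak q'$.*

*Proof.* Let $n=|I_{\mathfrak q}|$, the $\ell$-part of $\mathbf N\mathfrak q-1$, and fix an isomorphism $I_{\mathfrak q}\cong\mu_n$. Let $\lambda:U_{S'}\to\mu_n$ be the composite of $\theta^{-1}$ with the natural map $U_S\to I_{\mathfrak q}$. Put $y=\Phi(\mathrm{Frob}_{\mathfrak q})$.

We first find an element $g$ of the absolute Galois group of $L$ such that:

1. the $\ell$-part of $\kappa(g)-1$ is $n$;
2. $g(x^{1/n})/x^{1/n}=\lambda(x)$ for all $x\in E_{S'}$;
3. the image of $g$ in $G_L^{S'}(\ell)$ lies in $\mathbb Z_\ell^*y$.

Since $[L(\mu_\ell):L]$ is prime to $\ell$, we can choose $g$ with image $y$ and with $\kappa(g)\equiv\mathbf N\mathfrak q\pmod\ell$. The homomorphisms $\log\kappa$ and $(\log\kappa)\circ\Phi$ on the rank one group $G_K^S(\ell)$ have the same image. They therefore differ by a factor in $\mathbb Z_\ell^*$. So $\log\kappa(g)$ and $\log\mathbf N\mathfrak q$ have the same valuation, and condition 1 follows.

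By (4) and Kummer theory,
$$\mathrm{Gal}\big(L(\mu_n,E_{S'}^{1/n})/L(\mu_n)\big)=\mathrm{Hom}(E_{S'},\mu_n).$$
Complex conjugation inverts this group of odd order, so its elements are commutators in the Galois group over $L$. Multiplying $g$ by a commutator therefore achieves condition 2 without affecting 1 or 3.

The element $y$ has infinite order in a $\mathbb Z_\ell$-module of rank one, so $\mathbb Z_\ell^*y$ is open. All three conditions are thus open. By Chebotarev's theorem, they hold for a Frobenius element at infinitely many primes $\mathfrak q'\notin S'$.

Fix such a prime. By conditions 1 and 2, the $n$-th power residue symbol gives an isomorphism $\theta_{\mathfrak q}:I_{\mathfrak q}\to I_{\mathfrak q'}$ compatible with $\theta:U_S\to U_{S'}$. By condition 3, $y=a\,\mathrm{Frob}_{\mathfrak q'}$ for some $a\in\mathbb Z_\ell^*$.

Choose $\pi\in U_{S\cup\{\mathfrak q\}}$ with $v_{\mathfrak q}(\pi)=1$, and $\pi'\in U_{S'\cup\{\mathfrak q'\}}$ with $v_{\mathfrak q'}(\pi')=a$. Let $\pi_S$ and $\pi'_{S'}$ be their components at $S$ and $S'$. By reciprocity, $\theta(\pi_S)$ and $\pi'_{S'}$ both map to $-y$ in $G_L^{S'}(\ell)$. After changing $\pi'$ by an element of $U_{S'}$, they are equal.

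Extend $\theta_{\mathfrak q}$ to $\hat K_{\mathfrak q}=I_{\mathfrak q}\oplus\mathbb Z_\ell\pi$ by $\pi\mapsto\pi'$. Since $U_{S\cup\{\mathfrak q\}}=U_S\oplus\mathbb Z_\ell\pi$, and likewise for $L$, this gives a matching. ∎

Suppose a matching exists. Applying Lemma 6.1 alternately to $K$ and $L$ extends it to a bijection $\chi:P_K\to P_L$. The first step has infinitely many choices, so we obtain infinitely many such bijections.

Let $a_{\mathfrak p}\in\mathbb Z_\ell^*$ be the scalar induced by $\theta_{\mathfrak p}$ on $\hat K_{\mathfrak p}/I_{\mathfrak p}=\mathbb Z_\ell$. For $F\subset S$, the group $G^F(\ell)$ is the quotient of $G^S(\ell)$ by the images of the $I_s$ with $s\in S\setminus F$. So the maps $\Phi$, which are compatible as $S$ grows, give isomorphisms
$$G_K^F(\ell)\cong G_L^{\chi F}(\ell),\qquad\mathrm{Frob}_{\mathfrak p}\mapsto a_{\mathfrak p}\mathrm{Frob}_{\chi\mathfrak p}\quad(\mathfrak p\notin F).$$

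Let $|F|\le d<g_\ell(K)$. The cyclotomic $\mathbb Z_\ell$-extension ramifies at every prime above $\ell$, so these groups have a finite order $m_F$. By (K1), for both fields,
$$M^F\otimes\mathbb Z_\ell=m_F^{-1}\textstyle\bigwedge\ker\big(\mathbb Z_\ell J^F\to G^F(\ell)\big).$$
Put $a_S=\prod_{s\in S}a_s$. Then $e_T\mapsto a_{F\cup T}e_T$ maps $M_K^F\otimes\mathbb Z_\ell$ onto $M_L^F\otimes\mathbb Z_\ell$.

It remains to make these maps rational. For each finite $S$, choose an integer $c_S$ congruent to $a_S$ modulo $\ell m_F$ for all $F\subset S$ with $|F|\le d$. Define $\varphi^Fe_T=c_{F\cup T}e_T$.

Both lattices lie between $\bigwedge\mathbb Z_\ell J^F$ and $m_F^{-1}\bigwedge\mathbb Z_\ell J^F$. The two diagonal maps are automorphisms of these two modules and agree on their quotient. Hence $\varphi^F$ also maps $M_K^F\otimes\mathbb Z_\ell$ onto $M_L^F\otimes\mathbb Z_\ell$. Intersecting with $\bigwedge\mathbb QJ^F$ and using (1), we see that the $\varphi^F$ form a $(\mathbb Z_{(\ell)},d)$-equivalence.

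For (b), take $L=K$ and start from the identity matching.

For (c), both fields have class number one, and $3$ splits in both. In particular, $\kappa$ is surjective for both. Their fundamental units are $8+3\sqrt7$ and $(3+\sqrt{13})/2$. Under the two embeddings into $\mathbb Q_3$, these are congruent modulo $9$ to $2,5$ and to $7,5$ respectively. None of these residues is $\pm1$.

Let $S$ be the set of primes above $3$. In each field, $G^S(3)$ is then the quotient of $\mathbb Z_3^2$ by a primitive vector, so $G^S(3)\cong\mathbb Z_3$. Hence $\log\kappa$ is injective on it, and $U_S$ is the kernel of $(x_1,x_2)\mapsto\log x_1+\log x_2$, where $\log3=0$. This description is the same for both fields. So the identity maps of $\mathbb Q_3^*$ give a matching. ∎

## 7. Proofs of Corollary C and Theorem D

The following lemma adapts an argument of [KT, §2.3].

**Lemma 7.1.** *A homeomorphism $\operatorname{Prim}A_K\to\operatorname{Prim}A_L$ induces a bijection $P_K\to P_L$ compatible with supports. The same holds for $\mathfrak A_K$ and $\mathfrak A_L$ when $K,L$ are number fields.*

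*Proof.* Since $A_K$ is a full corner of $C_0(X_K)\rtimes J_K$, it suffices to consider $C_0(X)\rtimes\Delta$ with $(X,\Delta)=(X_K,J_K)$ or $(\mathbb A_{K,f},K^*)$.

By [Wi, Theorem 8.39], the primitive ideal space is a topological quotient of $X\times\hat\Delta$. Pairs $(x,\gamma)$ and $(x',\gamma')$ are identified when $x,x'$ have the same orbit closure and $\gamma,\gamma'$ agree on the stabilizer $\Delta_x$. The condition $\mathfrak p\in\operatorname{supp}x$ is open and invariant, so primitive ideals have well-defined supports.

The orbit closure of $x$ contains every point whose support is a finite subset $F$ of $\operatorname{supp}x$. For $\mathbb A_{K,f}$, this follows from the density of $K^*$. For $X_K$, translate $x$ into the compact set $Y_K$ and apply the divisors $n(\mathfrak p_1+\dots+\mathfrak p_n)$, where the $\mathfrak p_j$ enumerate $P_K\setminus F$. Any limit point has support $F$, and the action on $J_F\times G^F$ is minimal.

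If $x$ has finite support $F$, the set
$$\{(y,\gamma'):\operatorname{supp}y\subset F,\ \gamma'=\gamma\text{ on }\Delta_x\}$$
is closed and saturated. So no primitive ideal with support $F$ lies in the closure of another with support $F$.

It follows that the closed points are exactly those with empty support. The relatively closed points of their complement are exactly those with one-element support. These form a disjoint union of relatively open sets $V_{\mathfrak p}$.

Each $V_{\mathfrak p}$ is connected: it is a continuous image of $\hat J_K$ in the first case, and a point in the second. So the $V_{\mathfrak p}$ are the connected components of this union. Finally, $\mathfrak p$ lies in the support of a primitive ideal $z$ if and only if $\overline{\{z\}}$ meets $V_{\mathfrak p}$. ∎

**Proof of Corollary C.** Since $D$ is simple and nuclear, $\operatorname{Prim}(A_K\otimes D)=\operatorname{Prim}A_K$. By Lemma 7.1, a Morita equivalence gives a bijection $\chi$ and isomorphisms
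$$\mathrm K_*(B_K^F\otimes D)\cong \mathrm K_*(B_L^{\chi F}\otimes D)$$
commuting with the boundary maps. The algebras $B^F$ lie in the bootstrap class and have torsion-free K-theory. The Künneth theorem therefore identifies these groups with $M^F\otimes \mathrm K_*(D)$, compatibly with the boundary maps. Now apply Theorem A, after tensoring with $\mathbb Z_{(\ell)}$ in the second case. ∎

**Proof of Theorem D.** Consider the extensions
$$0\to C_0(K_{\mathfrak q}^*)\rtimes K^*\to C_0(K_{\mathfrak q})\rtimes K^*\to C^*(K^*)\to0\tag{12}$$
of subquotients of $\mathfrak A_K$. Write their boundary maps as $\partial_{\mathfrak q}:\tilde M^\emptyset\to\tilde M^{\mathfrak q}$. Either hypothesis gives a bijection $\chi$ and isomorphisms of these groups for $K$ and $L$ that commute with the $\partial_{\mathfrak q}$. For Morita equivalence this uses Lemma 7.1. We need nothing else.

*Step 1: the K-theory.* Write $K^*=\mu\times\Gamma$, with $\mu$ finite and $\Gamma$ free abelian. As in [BT], we compare with the action modulo $\mu$.

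Compressing (12) by the projection $e=|\mu|^{-1}\sum_{\zeta\in\mu}u_\zeta$ gives the corresponding extension for the action of $\Gamma$ on $K_{\mathfrak q}/\mu$. Since $\mu$ acts freely on $K_{\mathfrak q}^*$, the compression of the ideal is a full corner. So (K1) gives
$$\tilde M^{\mathfrak q}=\mathcal M(\Gamma^{\mathfrak q},\mathcal O_{\mathfrak q}^*/\mu),\qquad\Gamma^{\mathfrak q}=\ker(v_{\mathfrak q}|_\Gamma).$$
We also have $\tilde M^\emptyset=\bigoplus_{\eta\in\hat\mu}\bigwedge\Gamma$. By (K2) and naturality under the valuation map, $\partial_{\mathfrak q}$ equals $\iota_{v_{\mathfrak q}}$ on the summand of the trivial character.

The dual action of $\hat\mu$ permutes these summands transitively. We claim that it acts trivially on $\tilde M^{\mathfrak q}$. Extend $\eta\in\hat\mu$ to a continuous unitary character $\tilde\eta$ of $K_{\mathfrak q}^*$. As a unitary multiplier of $C_0(K_{\mathfrak q}^*)\rtimes K^*$, it implements the dual automorphism of $\tilde\eta|_{K^*}$. This automorphism is homotopic to that of $\eta$, because $\hat\Gamma$ is path connected. This proves the claim.

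Hence $\partial_{\mathfrak q}$ is the sum map $\bigoplus_\eta\bigwedge\Gamma\to\bigwedge\Gamma$ followed by $\iota_{v_{\mathfrak q}}$.

*Step 2: condition (α).* If $\mathfrak q\mid\ell$, then $1\in\tilde M^{\mathfrak q}$ is divisible by every power of $\ell$.

If $\mathfrak q\nmid\ell$, let $m$ be the order of the finite group $(\mathcal O_{\mathfrak q}^*/\mu)(\ell)$, and let $\Pi$ be the kernel of the map from $\Gamma^{\mathfrak q}$ onto it. Then
$$\tilde M^{\mathfrak q}\otimes\mathbb Z_\ell=m^{-1}\textstyle\bigwedge\mathbb Z_\ell\Pi$$
is a free $\mathbb Z_\ell$-module. So no nonzero element of $\tilde M^{\mathfrak q}$ is divisible by every power of $\ell$. Thus $\chi$ preserves residue characteristics.

*Step 3: condition (β).* Fix $\ell$, a prime $\mathfrak q\nmid\ell$, and an ample set $T\not\ni\mathfrak q$. Put $S=T\cup\{\mathfrak q\}$. Let $\Gamma_S$ and $\Gamma_T$ be the groups of $S$-units and $T$-units in $\Gamma$; they are direct summands.

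The common kernel of the contractions $\iota_{v_{\mathfrak p}}$, for $\mathfrak p\notin S$, is $\bigwedge\Gamma_S$. Since $T$ generates the class group, $v_{\mathfrak q}(\Gamma_S)=\mathbb Z$. Therefore
$$\partial_{\mathfrak q}\Big(\bigcap_{\mathfrak p\notin S}\ker\partial_{\mathfrak p}\Big)=\textstyle\bigwedge\Gamma_T\subset\tilde M^{\mathfrak q}.$$
So the given isomorphisms match these subgroups for $K$ and $L$. In particular, they preserve the rank $r\geq1$ of $\Gamma_T$.

Let $i=i(\mathfrak q,T)$, defined using all $T$-units. The group $\Pi_T=\Pi\cap\Gamma_T$ has index $m/i$ in $\Gamma_T$. By elementary divisors,
$$\textstyle[\bigwedge\Gamma_T:\bigwedge\Pi_T]=(m/i)^{2^{r-1}}.$$
As in Lemma 2.1, the $\ell$-primary torsion subgroup of $\tilde M^{\mathfrak q}/\bigwedge\Gamma_T$ is $(m^{-1}\bigwedge\mathbb Z_\ell\Pi_T)/\bigwedge\mathbb Z_\ell\Gamma_T$. Its order is
$$m^{2^r}\big/(m/i)^{2^{r-1}}=(mi)^{2^{r-1}} .$$

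Hence $mi$ is the same for $K$ and $L$. The number $m$ does not depend on $T$, and $i=1$ for both fields when $T$ is large. So $m$ is the same for both fields, and therefore so is $i$ for every ample $T\not\ni\mathfrak q$. Proposition 3.2 completes the proof. ∎
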